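# The Price of Anarchy of Approximate Equilibria in First-Price Auctions

Claude

*Autonomous unpublished manuscript*

**Abstract.** With independent private values, every exact equilibrium of the first-price auction attains a $1-1/e^2$ fraction of the optimal welfare. The known proofs rely on exact first-order conditions and give no quantitative guarantee for bidders who only nearly best respond. We determine how the guarantee degrades. When the bidders' total regret is at most an $\varepsilon$ fraction of the optimal welfare, the worst-case efficiency is
$$1-\frac1{e^2}-\left(\frac{\sqrt{1+2\ln 2}}{e}+o(1)\right)\sqrt{\varepsilon}.$$
The guarantee holds uniformly over the number of bidders, the priors, and the tie-breaking rule. As consequences, the $1-1/e^2$ bound carries over, with vanishing error, to discrete bids, to $k$-wise independent values, and to priors close to a product distribution.

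## 1 Introduction

Bidders in a first-price auction rarely play an exact equilibrium. They estimate their competition from data, bid in whole cents, and use algorithms that stop once little is left to gain. A welfare guarantee is more useful if it survives such errors.

The classical guarantee of $1-1/e$ [Syrgkanis and Tardos, 2013] survives well: if the bidders together forgo utility $\varepsilon$, the bound drops by $\varepsilon$. For independent values, however, the right constant is $1-1/e^2$ [Jin and Lu, 2023].

**Example 1.1** (Jin and Lu, 2023). A strong bidder with value $1$ faces a large crowd of weak bidders. Each weak bidder rarely has a positive value, and never one above $1-2/e^2$. The strong bidder randomizes over the bids in $[0,1-4/e^2]$ and sometimes loses. For a suitable prior on the crowd, this is an equilibrium whose welfare loss tends to $1/e^2$.

**Approximate equilibria and the cost of regret.** The proofs that this example is the worst one read each bidder's value off the derivative of her winning probability. In an approximate equilibrium this is not possible. Bids need not be monotone in values, bid distributions can have atoms and gaps, and their derivatives say nothing about values. Small errors can also have large effects.

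**Example 1.2** (continued from Example 1.1). Add weak types of value $1-2/e^2$ who, with total probability $z$, bid slightly above the old top bid. Spread their bids so that the strong bidder gains nothing by following them. The loss becomes $(1-z)/e^2+2z/e^2=(1+z)/e^2$. Each new type bids too high by only $O(z)$, so the total regret is $O(z^2)$.

So regret $\varepsilon$ can cost order $\sqrt\varepsilon$ in welfare. Can it cost more? Could arbitrarily small errors, spread among many bidders, erase the improvement over $1-1/e$?

### 1.1 Summary of Results

Let $\mathrm{PoA}(\varepsilon)$ be the worst ratio of optimal to realized welfare, over independent priors and strategy profiles whose total regret is at most $\varepsilon$ times the optimal welfare. Our main result (Theorems 3.1 and 5.1) is that, as $\varepsilon\to0$,
$$\frac1{\mathrm{PoA}(\varepsilon)}=1-\frac1{e^2}-(\kappa+o(1))\sqrt\varepsilon,\qquad \kappa=\frac{\sqrt{1+2\ln2}}{e}\approx0.568 .$$

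**Remarks.** First, the guarantee allows unbounded values, atoms, overbidding, and arbitrary tie-breaking. The $o(1)$ term depends only on $\varepsilon$, although we do not make it explicit.

Second, the square root shows that no inequality of the form $\text{welfare}+\gamma\cdot\text{regret}\ge(1-1/e^2)\cdot\text{optimum}$ holds with finite $\gamma$. In contrast, $\gamma=1$ suffices for the constant $1-1/e$.

Third, exact equilibria of nearby games are approximate equilibria of ours. The appendices use this to prove the following for bidders who do not overbid. None of the bounds depends on the number of bidders.

- With values in $[0,1]$, the additive shortfall below the $1-1/e^2$ guarantee is $O(\sqrt{\varepsilon\ln(1/\varepsilon)})$ if every submitted bid is an $\varepsilon$-best response. This covers equilibria on a bid grid of spacing $\varepsilon$ (Appendix A).
- With $k$-wise independent values, every equilibrium is $(1-1/e^2-2^{-\Omega(k)})$-efficient. For priors on $[0,1]^N$ at total variation distance $d$ from a product, the shortfall is $O(\sqrt d\,\ln(1/d))$ (Appendix B).

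**Techniques.** We attach a threshold value to each bid. It is the value that would lead an outside entrant to place that bid, averaged over a short window of lower quantiles. A winner whose value is below the threshold has regret proportional to the difference. It then remains to bound the amount by which a losing highest-value bidder exceeds the threshold.

For this we build on the proof of Chen, Jin, Lu and Tang [2026] for exact equilibria. We take from it the potential function in Lemma 4.2 and the step of conditioning the highest value on all bids being low. We replace its first-order conditions by ironed allocation curves, and charge every error caused by ironing to regret. This reduces the problem to a one-dimensional variational problem, which we solve to first order.

### 1.2 Related Work

**Exact equilibria.** The $1-1/e$ bound of Syrgkanis and Tardos [2013] is tight for correlated values [Syrgkanis, 2014]. For independent values, Hartline, Hoy and Taggart [2014] gave an instance with efficiency about $0.869$, and Hoy, Taggart and Wang [2018] proved a guarantee of $0.743$. Jin and Lu [2023] closed the gap, and Chen et al. [2026] shortened their proof. Our lower bound perturbs the Jin–Lu instance, and our entrant's value is an ironed version of their surrogate bid-to-value mapping.

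**Approximate equilibria.** The closest work is by Trivedi et al. [2026, Proposition F.1]. They show by compactness that, for a fixed number of bidders with values in $[0,1]$, the shortfall below $1-1/e^2$ vanishes with the regret. To our knowledge, neither a rate nor uniformity in the number of bidders was known. Hartline, Shah and vonAllmen [2026] bound the welfare of approximate equilibria when the supply tends to infinity and value densities are bounded below. That second-order private losses can have first-order social effects was observed by Akerlof and Yellen [1985].

**Correlation.** Feldman, Lucier and Nisan [2016] study correlated and coarse correlated equilibria under complete information. Our bidders randomize independently, so our results do not cover these notions. Caragiannis, Gravin, Lu and Wang [2021] study pairwise independent values in posted pricing and prophet inequalities.

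## 2 Preliminaries

Throughout, $z_+=\max\{z,0\}$, and
$$\lambda=e^{-2},\qquad K=\frac{\lambda(1+2\ln2)}4,\qquad\text{so that }\kappa=2\sqrt K .$$

### 2.1 Values, Bids and Regret

There is one item and there are $N\ge2$ bidders. Bidder $i$ has a *type*, consisting of her value and her private randomness. The type determines her value $v_i\ge0$ and her bid $b_i\ge0$. Types are independent. A highest bidder wins and pays her bid. Ties are broken by any rule, which may be randomized and may depend on the types.

Let $T=\max_i b_i$ and $T_i=\max_{j\ne i}b_j$. Write $y_i$, $x_i$ and $B=x_iy_i$ for the cumulative distribution functions (cdfs) of $b_i$, $T_i$ and $T$. Let $X_i$ be the probability that $i$ wins given her type, so $x_i(b_i-)\le X_i\le x_i(b_i)$.

By bidding just above $s$, bidder $i$ wins with probability at least $x_i(s)$. Her best-response utility and her *regret* are therefore
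$$u_i(w)=\max_{s\ge0}\,(w-s)x_i(s),\qquad r_i=u_i(v_i)-(v_i-b_i)X_i\ge0 .$$

### 2.2 Welfare and Price of Anarchy

Let $M=\max_iv_i$, and assume that $\mathrm{OPT}=\mathbb E[M]$ is positive and finite. Let $v_{\rm win}$ be the winner's value and $\mathrm{SW}=\mathbb E[v_{\rm win}]$. The *total regret* is
$$\mathrm{Reg}=\sum_i\mathbb E[r_i]=\sum_i\mathbb E[u_i(v_i)]-\mathrm{SW}+\mathbb E[T].\tag{1}$$
Bayes–Nash equilibria are the profiles with $\mathrm{Reg}=0$.

**Definition 2.1** (Price of Anarchy). $\mathrm{PoA}(\varepsilon)$ is the supremum of $\mathrm{OPT}/\mathrm{SW}$ over all $N$, priors, strategies and tie-breaking rules with $\mathrm{Reg}\le\varepsilon\cdot\mathrm{OPT}$.

### 2.3 Ironed Allocation Curves

We use a form of ironing [Myerson, 1981]. Let $H$ be a cdf on $[0,\infty)$ whose support has infimum $\ell$ and supremum $\bar\ell\le\infty$. For $\theta\ge0$, let $V(\theta)=\max_{s\ge0}(\theta-s)H(s)$. For $\theta>\ell$, let $\beta_H(\theta)$ be the largest maximizer.

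The function $V$ is convex. Its right derivative $V'$ is a cdf that vanishes below $\ell$ and equals $H(\beta_H(\theta))$ for $\theta>\ell$. For $p\in(0,1]$ and $s\ge\ell$, define
$$\psi_H(p)=\inf\{\theta:V'(\theta)\ge p\},\qquad t_H(p)=\frac1p\int_0^p\psi_H,\qquad \bar H(s)=\sup\{p:t_H(p)\le s\},$$
with $\sup\varnothing=0$. For $s>\ell$, let $\varphi_H(s)=\psi_H(\bar H(s))$ if $\bar H(s)<1$, and $\varphi_H(s)=\infty$ otherwise. Informally, $\varphi_H(s)$ is the value for which $s$ is a best response to the ironed curve $\bar H$.

**Lemma 2.2.**

1. $H\le\bar H$, and $(\theta-s)\bar H(s)\le V(\theta)=\sup_p\,p(\theta-t_H(p))$ for all $\theta$ and $s$.
2. $t_H(\bar H(s))=s$ whenever $s\le\bar\ell$ and $\bar H(s)>0$.
3. $\bar H$ is locally absolutely continuous on $[\ell,\infty)$, with $\bar H'(s)=\bar H(s)/(\varphi_H(s)-s)$ almost everywhere.
4. $\varphi_H(s)=\inf\{\theta>\ell:\beta_H(\theta)\ge s\}$ for all $s>\ell$ other than $\bar\ell$.

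*Proof.* The functions $V(\theta)$ and $p\,t_H(p)$ are convex conjugates. Since $V(\theta)\ge(\theta-s)H(s)$, we get $t_H(H(s))\le s$ when $H(s)>0$. This gives part 1.

The function $t_H$ is continuous and nondecreasing, with $t_H(0+)=\ell$ and $t_H(1)=\sup_\theta(\theta-V(\theta))=\bar\ell$. Moreover, $p^2t_H'(p)=\int_0^p(\psi_H(p)-\psi_H)$ almost everywhere. The right side is nondecreasing in $p$ and is positive once $t_H(p)>\ell$. So on $(\ell,\bar\ell)$, the function $\bar H$ is the strictly increasing, locally Lipschitz inverse of $t_H$. It is also continuous at the endpoints. This gives parts 2 and 3.

By part 1, $V'(\theta)=\bar H(\beta_H(\theta))$. Hence, for $\ell<s<\bar\ell$, we have $\varphi_H(s)\le\theta$ exactly when $s\le\beta_H(\theta)$. For $s>\bar\ell$, both sides of part 4 are infinite. ∎

We abbreviate $\varphi=\varphi_B$ and $\varphi_i=\varphi_{x_i}$, and let $U(\theta)=\max_s(\theta-s)B(s)$ be the utility of an outside entrant.

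**Lemma 2.3.** On $\{\bar B>0\}$, we have $\varphi_i\ge\varphi$ almost everywhere, and $Y_i=\bar B/\bar x_i$ is nondecreasing.

*Proof.* Multiplying $x_i$ by the nondecreasing function $y_i$ cannot lower the largest maximizer, so $\beta_B\ge\beta_{x_i}$. Now apply parts 4 and 3 of Lemma 2.2. ∎

## 3 Lower Bound on the Price of Anarchy

**Theorem 3.1.** As $\varepsilon\to0$, we have $1/\mathrm{PoA}(\varepsilon)\le1-\lambda-(\kappa-o(1))\sqrt\varepsilon$.

We first fix notation that is used in the rest of the paper. A *value curve* is a nondecreasing function $\psi:(0,1]\to[0,1]$ that is not identically $1$. We associate with it
$$t(p)=\frac1p\int_0^p\psi,\qquad m=1-t>0,\qquad \sigma=\frac{\psi-t}{m}\in[0,1].$$
Then $m'=-\sigma m/p$ and $1-\psi=m(1-\sigma)$. For $\eta\in(0,1)$, define the operators
$$Af(p)=\frac1{\eta p}\int_{(1-\eta)p}^pf,\qquad Df=f-Af .$$

The Jin–Lu instance corresponds to the curve $\psi^*$ that vanishes on $(0,\lambda]$ and, for $p\ge\lambda$, has
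$$\psi^*(p)=1-\frac{\lambda(4+\ln p)}{2p},\qquad m^*(p)=\frac{\lambda(4+\ln p)^2}{4p},\qquad\sigma^*(p)=\frac{2+\ln p}{4+\ln p}.$$
At $p=1$ these equal $1-2\lambda$, $4\lambda$ and $1/2$. Substituting $z=4+\ln p$ gives
$$\int_0^1\sigma^*(1-\psi^*)\,dp=\lambda,\qquad \int_0^1\sigma^*p\,d\psi^*=\frac\lambda2\int_2^4\frac{(z-2)(z-1)}z\,dz=\lambda\ln2.\tag{2}$$

*Proof of Theorem 3.1.* Fix a small $\eta$. Let $\psi=\psi^*$ on $(0,1-\eta/2]$ and $\psi=1$ on $(1-\eta/2,1]$. Define two cdfs on $[0,t(1)]$ by
$$x(t(p))=\frac{m(1)}{m(p)},\qquad y(t(p))=\frac{p\,m(p)}{m(1)},\qquad p\in[\lambda,1].$$
The second is nondecreasing because $p\,m(p)=\int_0^p(1-\psi)$.

A strong bidder has value $1$, bids according to $y$, and wins all ties. Each of $n$ weak bidders bids according to $x^{1/n}$. A weak bidder who bids $0$ has value $0$, and one who bids $t(p)>0$ has value $v(p)=\psi((1-\eta)p)$. Then $\mathrm{OPT}=1$, $B(t(p))=p$, and $d\ln x=\sigma\,dp/p$. The welfare loss is
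$$\mathrm{OPT}-\mathrm{SW}=\int(1-v)\,y\,dx=\int_0^1\sigma(1-v)\,dp.\tag{3}$$

The strong bidder is indifferent among all bids in $[0,t(1)]$, so she has no regret. A weak bidder faces the curve $B/x^{1/n}$, which tends to $B$ uniformly as $n\to\infty$. The expected number of positive weak bids is given by the measure $x^{1/n}\,d\ln x$. Against $B$, the type that bids $t(p)$ has regret
$$U(v(p))-p\,(v(p)-t(p))=\int_{(1-\eta)p}^p(\psi-v(p))=\eta p\,(A\psi(p)-v(p)).$$
Therefore
$$\lim_{n\to\infty}\mathrm{Reg}=\eta\int_0^1\sigma(A\psi-v)\,dp.\tag{4}$$

Now let $\eta\to0$. Below $1-\eta/2$ we have $\sigma=\sigma^*$. There the quotients $(\psi-v)/\eta$ and $(A\psi-v)/\eta$ converge boundedly, almost everywhere, to $p\,(\psi^*)'$ and $p\,(\psi^*)'/2$. At $p=1-\eta/2+z$ with $z>0$, we have $\sigma=1$, $1-v=2\lambda+O(\eta)$ and $A\psi-v=2\lambda z/\eta+O(\eta)$. By (2), the quantities (3) and (4) equal
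$$\Big(\lambda-\frac{\eta\lambda}2\Big)+\eta\lambda\ln2+\eta\lambda+o(\eta)=\lambda+2K\eta+o(\eta)$$
and
$$\eta\Big(\frac{\eta\lambda\ln2}2+\frac{\eta\lambda}4\Big)+o(\eta^2)=K\eta^2+o(\eta^2).$$
Taking $\eta=(1-o(1))\sqrt{\varepsilon/K}$ and $n$ large proves the theorem. ∎

## 4 Warm-up: One Strong Bidder and a Crowd

Could a different value curve do more damage? By (3) and (4), the loss minus $\mathrm{Reg}/\eta$ in the construction above tends to
$$J_\eta(\psi)=\int_0^1\sigma\,(1-A\psi)\,dp .$$
We show that our choice maximizes this quantity to first order.

**Theorem 4.1.** As $\eta\to0$, the supremum of $J_\eta$ over all value curves is at most $\lambda+K\eta+o(\eta)$.

### 4.1 Proof of Theorem 4.1

Write $J_\eta(\psi)=J_0(\psi)+\int\sigma\,D\psi$, where $J_0(\psi)=\int\sigma(1-\psi)$. The next lemma is the potential argument of Chen et al. [2026], with its remainder retained.

**Lemma 4.2.** Every value curve satisfies $J_0(\psi)\le\lambda\,m(0+)-\int_0^1m(\sigma-\sigma^*)^2\,dp$.

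*Proof.* Let $\Phi(p)=\lambda$ for $p\le\lambda$, and $\Phi(p)=p(1-2\sigma^*(p))$ for $p\ge\lambda$. Then $\Phi'=-(\sigma^*)^2$, $\Phi(1)=0$ and $1-\Phi/p\le2\sigma^*$. Hence
$$\sigma(1-\psi)+(m\Phi)'=m\big(\sigma(1-\Phi/p)-\sigma^2-(\sigma^*)^2\big)\le-m(\sigma-\sigma^*)^2 .$$
Integrate over $(0,1]$. ∎

For $f\ge0$, Fubini's theorem gives
$$\int_0^1Af=\frac1\eta\int_0^1f(p)\min\Big\{\ln\frac1p,\ \ln\frac1{1-\eta}\Big\}dp .$$
Since $\ln(1/p)\ge1-p$, it follows that
$$\int_0^1Df\le\int_{1-\eta}^1f(p)\Big(1-\frac{1-p}\eta\Big)dp\le\frac\eta2\sup f.\tag{5}$$

Take any sequence $\eta\to0$ and curves $\psi=\psi_\eta$ with $J_\eta(\psi)\ge\lambda$. It suffices to prove the bound along every such sequence.

**Convergence.** By (5), $J_0(\psi)\ge\lambda-\eta/2$. By Helly's selection theorem, every subsequence has a further subsequence that converges pointwise. The integrand $(\psi-t)(1-\psi)/(1-t)$ of $J_0$ extends continuously to $0\le t\le\psi\le1$, so the limit is a value curve with $J_0\ge\lambda$.

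By Lemma 4.2, the limit has $m(0+)=1$ and $\sigma=\sigma^*$ almost everywhere. The equation $m'=-\sigma m/p$ then forces $m=m^*$, so the limit is $\psi^*$ on $(0,1)$. By monotonicity, $m\to m^*$ uniformly, and $\psi\to\psi^*$ uniformly on compact subsets of $(0,1)$. The same then holds for $\sigma\to\sigma^*$.

Fix a small $\zeta>0$ and let $\theta_1=1-2\lambda+\zeta$. Split $\psi=\min\{\psi,\theta_1\}+\xi$, where $\xi=(\psi-\theta_1)_+\le2\lambda$. With $a=\sigma-\sigma^*$, Lemma 4.2 gives
$$J_\eta(\psi)-\lambda\le\int_0^1\sigma\,D\min\{\psi,\theta_1\}\,dp+\int_0^1(\sigma\,D\xi-ma^2)\,dp.\tag{6}$$

**The first integral.** Let $p_\theta=\sup\{p:\psi(p)\le\theta\}$, so that $\min\{\psi,\theta_1\}=\int_0^{\theta_1}\mathbf 1[p>p_\theta]\,d\theta$ almost everywhere. The function $D\mathbf 1[p>p_\theta]$ is nonnegative and supported on $[p_\theta,p_\theta/(1-\eta)]$. Inside this interval it equals $(p_\theta-(1-\eta)p)/(\eta p)$, so its integral is at most $\eta p_\theta/(2(1-\eta))$.

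For $0<\theta<1-2\lambda$, the point $p_\theta$ tends to $(\psi^*)^{-1}(\theta)\in(\lambda,1)$. By bounded convergence and (2), the first integral in (6) is at most
$$\frac\eta2\Big(\int\sigma^*p\,d\psi^*+\zeta+o(1)\Big)=\frac\eta2\big(\lambda\ln2+\zeta+o(1)\big).\tag{7}$$

**The second integral.** We have $ma=\psi-(1-m(1-\sigma^*))$, and the subtracted function tends uniformly to $\psi^*\le1-2\lambda$. Also, the set $\{\xi>0\}$ shrinks toward $p=1$. So for small $\eta$, on this set, $ma\ge\xi$ and $m\le4\lambda+\zeta$. Since $D\xi\ge0$ and $\sigma^*\le1/2$,
$$\sigma\,D\xi-ma^2=\sigma^*D\xi+a(\xi-ma)-a\,A\xi\le\frac{D\xi}2-\frac{\xi\,A\xi}{4\lambda+\zeta}.$$
The resulting inequality also holds where $\xi=0$, since $D\xi=0$ there.

Let $S=\int_{1-\eta}^1\xi$. As $\xi\le2\lambda$, we have $\int_{1-\eta}^1\xi(p)(1-p)\,dp\ge S^2/(4\lambda)$. So (5) gives $\int D\xi\le S-S^2/(4\lambda\eta)$. For $p\ge1-\eta$ we have $A\xi(p)\ge\frac1\eta\int_{1-\eta}^p\xi$, so $\int\xi\,A\xi\ge S^2/(2\eta)$. The second integral in (6) is therefore at most
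$$\frac S2-\frac{S^2}{(4\lambda+\zeta)\eta}\le\frac{(4\lambda+\zeta)\eta}{16}.\tag{8}$$

Adding (7) and (8) and letting $\zeta\to0$ gives
$$\limsup\frac{J_\eta(\psi)-\lambda}{\eta}\le\frac{\lambda\ln2}2+\frac\lambda4=K.\qquad∎$$

### 4.2 Discussion

The two terms of $K$ come from two kinds of error. In (7), every weak type bids slightly too high. In (8), a thin layer of weak types bids above everyone else, as in Example 1.2.

The warm-up has three special features. One fixed bidder has the highest value, she best responds exactly, and no curve needs ironing. In general, the highest value moves among bidders, and its owner may bid anywhere, including inside an ironed interval. We will show that her errors cost only $o(1/\eta)$ per unit of regret, while the winner's errors cost $1/\eta$. This is why the constant does not change.

## 5 Tight Upper Bound on PoA

**Theorem 5.1.** As $\varepsilon\to0$, we have $1/\mathrm{PoA}(\varepsilon)\ge1-\lambda-(\kappa+o(1))\sqrt\varepsilon$. In particular, there is an absolute constant $C$ such that every profile satisfies
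$$\mathrm{SW}\ge(1-\lambda)\,\mathrm{OPT}-C\sqrt{\mathrm{Reg}\cdot\mathrm{OPT}} .$$

Fix parameters $\eta\in(0,1)$ and $\delta\in(0,1/2]$, and let $J^*_\eta=\sup_\psi J_\eta(\psi)$. We will prove that every profile with finite regret satisfies
$$\mathrm{OPT}-\mathrm{SW}\le(J^*_\eta+\delta\eta+\eta^2)\,\mathrm{OPT}+\Big(\frac1\eta+4+\frac{2\ln(1/\eta)}\delta\Big)\mathrm{Reg}.\tag{9}$$

### 5.1 Sorting the Types

If two types of bidder $i$ bid $b<b'$, their winning probabilities satisfy $X\le x_i(b)\le x_i(b'-)\le X'$. So $b_i$ and $X_i$ are both nondecreasing functions of $b_i+X_i$. Let $q_i$ be the quantile of $b_i+X_i$, made uniform on $[0,1]$ by splitting atoms with private randomness.

Replace $v_i$ by the $q_i$-quantile of its distribution, keeping all bids and the winner unchanged. This preserves $\mathrm{OPT}$. By the rearrangement inequality it raises $\mathrm{SW}=\sum_i\mathbb E[v_iX_i]$ by some $\Delta\ge0$, and by (1) it lowers $\mathrm{Reg}$ by $\Delta$. The coefficient of $\mathrm{Reg}$ in (9) is at least $1$, so (9) for the new profile implies (9) for the old one.

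We may thus assume that $v_i$, $b_i$ and $X_i$ are nondecreasing functions of $q_i$. Up to null sets, $\{b_i\le s\}=\{q_i\le y_i(s)\}$.

### 5.2 A Threshold for the Winner

In this section, $\psi=\psi_B$ and $t=t_B$. Bids $s$ range over the points of the convex hull of the support of $B$ at which $\bar B(s)>0$. The winning bid $T$ lies there almost surely. For $p=\bar B(s)$, define the threshold
$$h(s)=A\psi(p)=\frac{s-(1-\eta)\,t((1-\eta)p)}\eta .$$
Since $\psi$ is nondecreasing, so is $h$, and $s\le h(s)\le\psi(p)$. In particular, $h\le\varphi$.

**Lemma 5.2.** $\mathbb E[(h(T)-v_{\rm win})_+]\le\mathrm{Reg}/\eta$.

*Proof.* Take a type of bidder $i$ with value $v$, bid $b$, regret $r$ and winning probability $X>0$. Almost every such type has $B(b)>0$. Let $p=\bar B(b)$ and suppose that $v<h(b)$.

We claim that $U(v)\le u_i(v)\,y_i(b)$. This is trivial if $U(v)=0$. Otherwise, $v<\psi(p)$ gives $\bar B(\beta_B(v))=U'(v)<p$. So $\beta_B(v)<b$, and the claim follows from $B=x_iy_i$.

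Since $X\,y_i(b)\le B(b)\le p$, part 1 of Lemma 2.2 gives
$$\frac rX\ge\frac{U(v)}p-(v-b)\ge(1-\eta)\big(v-t((1-\eta)p)\big)-(v-b)=\eta\,(h(b)-v).$$
Multiply by $X$, take expectations, and sum over bidders. ∎

Let $I$ be the bidder with the highest value, with ties broken by index. Lemma 5.2 gives
$$\mathrm{OPT}-\mathrm{SW}\le\frac{\mathrm{Reg}}\eta+\mathbb E\big[\mathbf 1[I\text{ loses}]\,(M-h(T))_+\big].\tag{10}$$

We bound the last term one type at a time. Fix a bidder $i$ and a quantile $q>0$, with value $w$, bid $b$, winning probability $X$ and regret $r$. Write $u=u_i(w)$. Let $\mathcal E$ be the event, determined by the other bidders, that $I=i$ when $v_i=w$. The *loss* of this type is
$$L_i(q)=\mathbb E\big[\mathbf 1[\mathcal E,\ i\text{ loses}]\,(w-h(T))_+\bigm|q_i=q\big].$$
The last term of (10) equals $\sum_i\int_0^1L_i(q)\,dq$. Call the type *careful* if $u>0$ and $r\le\delta u$, and *careless* otherwise.

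### 5.3 Case 1: Careless Types

**Lemma 5.3.** The total loss of the careless types is at most $\eta^2\,\mathrm{OPT}+\frac{2\ln(1/\eta)}\delta\mathrm{Reg}$.

*Proof.* We have $h(T)\ge T_i$, and $x_i(s)\le u/(w-s)$ for $s<w$. Hence
$$L_i(q)\le\int_0^w\Pr[\mathcal E,\ T_i\le s]\,ds\le\int_0^w\min\Big\{\Pr[\mathcal E],\frac u{w-s}\Big\}ds\le2u\ln\frac1\eta+\eta^2w\Pr[\mathcal E],$$
where we split the integral at $(1-\eta^2)w$. A careless type has $u\le r/\delta$. The terms $w\Pr[\mathcal E]$ sum to $\mathrm{OPT}$ over all types of all bidders. ∎

### 5.4 Case 2: Careful Types

A careful type has $(w-b)X=u-r>0$. So $w>b$ and $B(b)\ge qX>0$.

Let $\pi_i(w,s)=\Pr[\mathcal E\mid T_i\le s]$. After sorting, $\mathcal E$ has the form $\{q_j\le c_j\text{ for all }j\ne i\}$, so
$$\pi_i(w,s)=\prod_{j\ne i}\min\{1,c_j/y_j(s)\}.$$
This is nondecreasing in $w$ and nonincreasing in $s$. With $\varphi$ and $h$ evaluated at $s$, define
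$$g_1(w,s)=\frac{(w-\varphi)_+}{\max\{w,\varphi\}-s},\quad g_2(w,s)=\frac{(\min\{w,\varphi\}-h)_+}{\max\{w,\varphi\}-s},\quad g_3(w,s)=\frac{(\min\{w,\varphi\}-h)_+}{\varphi-s}.$$
Because $s\le h\le\varphi$, we have $g_2\le g_3$ and
$$g_1+g_2=\frac{(w-h)_+}{\max\{w,\varphi\}-s}.$$
Moreover, $g_1$, $g_1+g_2$ and $g_3$ are all nondecreasing in $w$.

#### 5.4.1 The loss of one type

**Lemma 5.4.** A careful type satisfies
$$L_i(q)\le4r+\int_{s>b}\pi_i(w,s)\,\bar x_i(s)\,\big(g_1(w,s)\,\mathbf 1[q\le Y_i(s)]+g_2(w,s)\big)\,ds .$$

*Proof.* We drop the index from $x_i$, $\bar x_i$, $Y_i$ and $\pi_i$. Let $f(s)=(w-h(s))_+$, which is nonincreasing and at most $(w-s)_+$.

*Step 1: passing to the ironed curve.* Ties lost at $b$ contribute at most $(w-b)(x(b)-X)$. The rest of the loss is $\int_{s>b}f\,d(\pi x)$. Since $\pi$ is nonincreasing, this is at most $\int_{s>b}f\pi\,dx$. Since $f\pi$ is nonincreasing and $x\le\bar x$, integrating over the level sets of $f\pi$ gives
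$$L_i(q)\le(w-b)(\bar x(b)-X)+\int_{s>b}f\pi\,d\bar x.\tag{11}$$

By Lemma 2.2, $d\bar x=\bar x\,ds/(\varphi_i-s)$. On the interval where $\varphi_i<w$, this gives $d\big((w-s)\bar x\big)=(w-\varphi_i)\,d\bar x$. Hence
$$\int_{s>b}(w-\varphi_i)_+\,d\bar x\le u-(w-b)\bar x(b)\le r.\tag{12}$$
Also, $f\le(w-s)_+$ implies
$$\frac f{\varphi_i-s}\le\frac f{\max\{w,\varphi_i\}-s}+\frac{(w-\varphi_i)_+}{\varphi_i-s}.$$
Combining this with (11) and the first inequality in (12), we obtain
$$L_i(q)\le r+\int_{s>b}\frac{\pi\,\bar x\,f}{\max\{w,\varphi_i\}-s}\,ds.\tag{13}$$

*Step 2: the bids with $Y(s)<q$.* Write $f=(w-\varphi)_++(\min\{w,\varphi\}-h)_+$ in (13), and recall that $\varphi_i\ge\varphi$. The lemma follows once we show that
$$\int_{s>b,\ Y(s)<q}\frac{\bar x\,(w-\varphi)_+}{\max\{w,\varphi_i\}-s}\,ds\le3r.\tag{14}$$

By Lemma 2.2, $(\ln Y)'=\frac1{\varphi-s}-\frac1{\varphi_i-s}$. Where $\varphi<w$, the integrand in (14) is at most
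$$\bar x\Big(1-\frac{\varphi-s}{\varphi_i-s}\Big)+\bar x\,\frac{(w-\varphi_i)_+}{\varphi_i-s}=\bar x\,(\varphi-s)(\ln Y)'+(w-\varphi_i)_+\,\bar x' .$$
There we also have $\bar x\,(\varphi-s)\le\bar x\,(w-s)\le u$. By (12) and the monotonicity of $Y$, the integral in (14) is at most $u\,\big(\ln(q/Y(b))\big)_++r$. Finally,
$$Y(b)\ge\frac{B(b)}{\bar x(b)}\ge\frac{qX}{\bar x(b)}\ge q\Big(1-\frac ru\Big).$$
Since $r/u\le1/2$, we have $-u\ln(1-r/u)\le2r$. This proves (14). ∎

#### 5.4.2 Summing over types and bidders

**Lemma 5.5.** The total loss of the careful types is at most $(J^*_\eta+\delta\eta)\,\mathrm{OPT}+4\,\mathrm{Reg}$.

*Proof.* Fix $s$ and $i$. Let $q^*\le y_i(s)$ be the essential supremum of the careful quantiles of $i$ that bid at most $s$. If these quantiles form a null set, $i$ contributes nothing at $s$.

The last display in the proof of Lemma 5.4 shows that each such quantile has $(1-\delta)q\le Y_i(b)\le Y_i(s)$. Hence $q^*\,\bar x_i(s)\le(1+2\delta)\bar B(s)$.

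Write $\langle g\rangle_c$ for the average of $\pi_i(v_i(q),s)\,g(v_i(q),s)$ over $q\in[0,c]$. If $g\ge0$ is nondecreasing in $w$, this average is nondecreasing in $c$. Let $G=g_1+g_2+2\delta g_3$. The integrand of Lemma 5.4, integrated over the careful types of $i$ that bid below $s$, is at most
$$\bar B\,\langle g_1\rangle_{q^*}+(1+2\delta)\bar B\,\langle g_2\rangle_{q^*}\le\bar B\,\langle G\rangle_{q^*}\le\bar B\,\langle G\rangle_{y_i(s)}=\bar B\;\mathbb E\big[\mathbf 1[I=i]\,G(M,s)\bigm|T\le s\big].$$

Now sum over $i$. Conditioning on $T\le s$ truncates each $q_j$ from above, so it makes $M$ stochastically smaller. Since $G$ is nondecreasing in $w$, the total loss of the careful types is at most
$$4\,\mathrm{Reg}+\mathbb E\Big[\int\bar B(s)\,G(M,s)\,ds\Big].$$

Fix $M=w>0$ and let $\psi_w=\min\{\psi/w,1\}$. If $\psi_w\equiv1$, then $h\ge w$ and the integral vanishes. Otherwise $\psi_w$ is a value curve. Substitute $p=\bar B(s)$, so that $s=t(p)$, $\varphi=\psi(p)$ and $\bar B\,ds=(\psi-t)\,dp$. Then
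$$\int\bar B\,(g_1+g_2)\,ds=\int_{\psi>t}\frac{\psi-t}{\max\{w,\psi\}-t}\,(w-A\psi)_+\,dp\le w\,J_\eta(\psi_w).$$
Indeed, the fraction equals the function $\sigma$ associated with $\psi_w$, and $(w-A\psi)_+\le w(1-A\psi_w)$. Similarly, by (5),
$$\int\bar B\,g_3\,ds\le w\int_0^1D\psi_w\,dp\le\frac{w\eta}2 .$$
So $\int\bar B\,G(w,s)\,ds\le(J^*_\eta+\delta\eta)\,w$. Taking the expectation over $M$ finishes the proof. ∎

*Completing the proof of Theorem 5.1.* Inequality (10) and Lemmas 5.3 and 5.5 give (9). Set $\delta=\sqrt\eta$. By Theorem 4.1, as $\eta\to0$,
$$\mathrm{OPT}-\mathrm{SW}\le\big(\lambda+K\eta+o(\eta)\big)\,\mathrm{OPT}+\frac{1+o(1)}\eta\,\mathrm{Reg},$$
where the error terms depend only on $\eta$. If $\mathrm{Reg}\le\varepsilon\,\mathrm{OPT}$, the choice $\eta=\sqrt{\varepsilon/K}$ bounds the relative loss by $\lambda+(2\sqrt K+o(1))\sqrt\varepsilon$. The second statement follows, since it is trivial once $\mathrm{Reg}/\mathrm{OPT}$ exceeds a constant. ∎

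## 6 Open Questions

We determined $\mathrm{PoA}(\varepsilon)$ to first order in $\sqrt\varepsilon$. Its exact value for fixed $\varepsilon$ remains open. We also do not know whether the logarithmic factors in the appendices are needed. For exact equilibria on a grid, the true shortfall may be much smaller than the square root of the spacing. Finally, it would be interesting to find the exact price of anarchy for pairwise independent values.

## Appendix A: PoA under Individual Regret and Discrete Bids

If every bidder makes a small error, the total regret can grow with $N$. Without overbidding, only the largest regret matters.

**Theorem A.1.** Suppose that $b_i\le v_i$ for all $i$, and let $\rho=\mathbb E[\max_ir_i]$. For every $\delta\in(0,1/2]$,
$$\mathrm{SW}\ge(1-\lambda)\,\mathrm{OPT}-O\Big(\sqrt{\mathrm{OPT}\cdot\big(\rho\ln(1/\delta)+\delta\,\mathrm{OPT}\big)}\Big).$$

*Proof.* Let $s_0=\inf\{s:B(s)\ge\delta\}$. Then $\sum_i\Pr[b_i>s_0]\le\ln(1/\delta)$. Also $(1-\delta)s_0\le\mathbb E[T]\le\mathrm{OPT}$, so $\mathbb E[(s_0-T)_+]\le2\delta\,\mathrm{OPT}$.

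Let $\theta_0$ be a $\delta$-quantile of $M$. Using private randomness at atoms, choose independent events $V_i$ with $\{v_i>\theta_0\}\subseteq V_i\subseteq\{v_i\ge\theta_0\}$, such that with probability exactly $\delta$ none occurs. Then $\sum_i\Pr[V_i]\le\ln(1/\delta)$.

Call a type *kept* if $b_i>s_0$ or $V_i$ occurs. Define a new profile in which every bid becomes $\max\{b_i,s_0\}$ and the winner is unchanged. Kept types get value $\max\{v_i,s_0\}$, and all other types get value $s_0$. Marking the new quantities by primes, we have
$$(1-\delta)\,\mathrm{OPT}\le\mathrm{OPT}'\le3\,\mathrm{OPT},\qquad\mathrm{SW}'\le\mathrm{SW}+2\delta\,\mathrm{OPT}.$$

Types that are not kept now have no regret. Kept types have $r_i'\le r_i+(s_0-b_i)_+X_i$, and the added terms sum in expectation to $\mathbb E[(s_0-T)_+]$.

If independent events have total probability $\Lambda$, their union has probability at least $\Lambda/(1+\Lambda)$. Apply this to the events $\{i\text{ is kept and }r_i>z\}$ and integrate over $z$. This gives
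$$\mathrm{Reg}'\le(1+2\ln(1/\delta))\,\rho+2\delta\,\mathrm{OPT}.$$
Now apply Theorem 5.1 to the new profile. ∎

**Corollary A.2.** Suppose that $b_i\le v_i\le1$ for all $i$, and that every submitted bid is an $\varepsilon$-best response, with $0<\varepsilon\le1/2$. Then
$$\mathrm{SW}\ge(1-\lambda)\,\mathrm{OPT}-O\big(\sqrt{\varepsilon\ln(1/\varepsilon)}\big).$$
This applies to every equilibrium without overbidding when bids are restricted to multiples of $\varepsilon$.

*Proof.* We have $\rho\le\varepsilon$; take $\delta=\varepsilon$. On the grid, replacing any bid by the next grid point strictly above it costs at most $\varepsilon$, so $r_i\le\varepsilon$. ∎

## Appendix B: PoA under Limited Independence

Here the values may be dependent. We consider exact Bayes–Nash equilibria in which bidders randomize independently and never overbid, and ties are broken uniformly at random.

**Theorem B.1.** If the values are $k$-wise independent, then $\mathrm{SW}\ge(1-\lambda-2^{-\Omega(k)})\,\mathrm{OPT}$.

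*Proof.* We use a standard estimate (see Even et al. [1998]). Consider $j$-wise independent events whose probabilities sum to $\Lambda$. The probability that none occurs is within $\delta_j\min\{1,\Lambda\}$ of its value under full independence, where $\delta_j=2^{-\Omega(j)}$.

To see this, first let $\Lambda\le1+j/6$. The Bonferroni inequalities bound the difference by $\Lambda^j/j!\le e^6(e/6)^j\min\{1,\Lambda\}$. For larger $\Lambda$, pass to a subfamily whose sum lies in $[j/6,1+j/6]$. Both probabilities are then at most $e^{-j/6}+e^6(e/6)^j$.

Let $\delta=\delta_{k-1}$, which we may assume is at most $1/2$. Primes refer to the same strategies played under the product of the marginals. Given the type of one bidder, the other types are $(k-1)$-wise independent with unchanged marginals. We can implement tie-breaking by independent uniform priorities. So the winning probability of every bid, with or without conditioning on its priority, changes by at most $\delta$.

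It follows that $r_i'\le2\delta v_i$, and hence $\mathbb E[\max_ir_i']\le2\delta\,\mathrm{OPT}'$. Theorem A.1 gives
$$\mathrm{SW}'\ge(1-\lambda-2^{-\Omega(k)})\,\mathrm{OPT}'.$$
Applying the estimate to the events $\{v_i>\theta\}$ and integrating over $\theta$ gives $\mathrm{OPT}\le(1+2\delta)\,\mathrm{OPT}'$.

It remains to compare $\mathrm{SW}$ with $\mathrm{SW}'$. For this step, include the priority in the type, and call a type *small* if $X_i'<\sqrt\delta$. All other types have $X_i\ge(1-\sqrt\delta)X_i'$.

Under the product prior, the winner's $X_i'$ is at least the quantile of the highest (bid, priority) pair, which is uniform. So the winner is small with probability at most $\sqrt\delta$. If $\theta$ is a median of $M$ under the product prior, the small types contribute at most
$$\sqrt\delta\,\Big(\theta+\sum_i\mathbb E[(v_i-\theta)_+]\Big)\le2\sqrt\delta\;\mathrm{OPT}'$$
to $\mathrm{SW}'$. Hence $\mathrm{SW}\ge\mathrm{SW}'-3\sqrt\delta\,\mathrm{OPT}'$, and the theorem follows. ∎

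**Theorem B.2.** Suppose that the prior on $[0,1]^N$ is within total variation distance $d\in(0,1/2]$ of a product prior. Then $\mathrm{SW}\ge(1-\lambda)\,\mathrm{OPT}-O(\sqrt d\,\ln(1/d))$.

*Proof.* Play the same strategies under the product prior, and let $\rho$ be the expected maximum regret there. Let $Q_i$ be a private event of bidder $i$. Its probability given her type is the conditional probability, under the product prior, that she has the largest regret, with ties broken by index. Under the product prior, the $Q_i$ are independent, $\sum_i\Pr[Q_i]=1$, and $\sum_i\mathbb E[r_i\mathbf 1[Q_i]]=\rho$.

On $Q_i$, let bidder $i$ deviate to a bid that is at most her value and is a $d$-best response under the product prior. Let $Z$ be the sum of the realized gains from these unilateral deviations. Only the winner has utility to lose, so $-1\le Z\le\sum_i\mathbf 1[Q_i]$.

Under the true prior, $\mathbb E[Z]\le0$. So under the product prior, for every integer $L\ge1$,
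$$\rho-d\le\mathbb E[\min\{Z,L\}]+\mathbb E[(Z-L)_+]\le(L+1)\,d+\frac1{(L+1)!}.$$
Taking $L=\lceil\log_2(1/d)\rceil$ gives $\rho=O(d\ln(1/d))$. Apply Theorem A.1 with $\delta=d$, and note that $\mathrm{SW}$ and $\mathrm{OPT}$ each differ by at most $d$ between the two priors. ∎
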